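\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\ee}{\mathbf e}
\newcommand{\tr}[1]{{}^{\mathrm t}#1}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
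\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Non-unimodality for twisted Hodge numbers]{Non-unimodality for twisted Hodge numbers and ample cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every dimension $n\ge4$ other than $5$, a complex projective manifold with ample and globally generated cotangent bundle on which the Hodge numbers of a general rank-one unitary local system are not unimodal. For surfaces, unimodality is equivalent to the Bogomolov--Miyaoka--Yau inequality. The main step is to prove that certain Picard modular varieties have toroidal compactifications whose Albanese map is an immersion everywhere, including along the boundary. As an application, we show that the surface inequality $\chi_{\rm top}\ge3\chi(\cO)$ does not extend to $\chi_{\rm top}\ge(n+1)\chi(\cO)$ when $4$ divides $n$.
\end{abstract}
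\maketitle

\section{Introduction and Main Theorems}

Green and Lazarsfeld proved in \cite{GL} that on a complex projective $n$-fold $X$ with globally generated cotangent bundle, a general rank-one unitary local system has cohomology only in degree $n$. The Hodge numbers of this cohomology group are therefore
\[
\chi_p(X)=(-1)^{n-p}\chi(X,\Omega_X^p),\qquad 0\le p\le n.
\]
Their distribution enters the work on the Shafarevich conjecture for irregular varieties in \cite{LS}, \cite{KM} and \cite{Lu}. They are proportional to the Eulerian numbers for a smooth ample divisor in an abelian variety \cite{LS}, proportional to the binomial coefficients for a product of curves, and all equal for a compact ball quotient. In each case they are weakly increasing up to the middle. For a surface, the inequality $\chi_0\le\chi_1$ is equivalent to $c_1^2\le3c_2$ and hence always holds.

This raises the question whether the $\chi_p(X)$ are always unimodal, which would be a higher-dimensional form of the Bogomolov--Miyaoka--Yau inequality. We know of no place where this is recorded as a conjecture, nor of an earlier answer. In this paper we show that the answer is negative, even when the cotangent bundle is also ample.

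The construction rests on the following remark:
{\bf since the sequence is constant for a compact ball quotient, an arbitrarily small contribution from cusps determines its shape.}

The difficulty is to produce enough one-forms along the cusps. We use the gradients of theta functions introduced in this setting by Shimura \cite{Shi}, and choose the lattice so that their first Fourier--Jacobi exponent gives an equation of the boundary.

\subsection{Main results}
All manifolds are complex and connected. By Serre duality, $\chi_p=\chi_{n-p}$. A finite sequence $(x_p)$ fails to be unimodal exactly when $x_i>x_j<x_k$ for some $i<j<k$.

\begin{thm}\label{thm:main}
For every $n\ge4$ with $n\ne5$, there is a projective manifold $Y$ of dimension $n$ such that $\Omega_Y^1$ is ample and globally generated, and $\chi_0(Y),\dots,\chi_n(Y)$ is not unimodal. If $n$ is even, one can arrange that
\[
(-1)^{n/2+p}\big(\chi_p(Y)-\chi_{p+1}(Y)\big)>0\qquad\text{for all }0\le p<n.
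\]
\end{thm}

For instance, we obtain fourfolds with $\chi_0>\chi_1<\chi_2>\chi_3<\chi_4$.

The examples are derived from Picard modular varieties. Let $\Lambda=\Z[i]^{n+1}$, with the Hermitian form
\[
h(x,y)=x_1\bar y_1+\dots+x_n\bar y_n-x_{n+1}\bar y_{n+1},
\]
and let $\B$ be the ball of negative lines in $\C^{n+1}$.

\begin{thm}\label{thm:gg}
Let $n\ge2$ and let $N\ge4$ be even. There is a neat normal subgroup $\Gamma_N$ of finite index in $\SU(\Lambda)$, contained in the principal congruence subgroup of level $N$, such that the toroidal compactification of $\Gamma_N\backslash\B$ has globally generated cotangent bundle.
\end{thm}

The existence of holomorphic one-forms on arithmetic ball quotients goes back to Kazhdan \cite{Kaz} and Shimura \cite{Shi}. The closest earlier result that we know is due to Eyssidieux \cite{Eys}, who showed that for small enough lattices the Albanese map generates jets on the interior. Cadorel \cite{Cad} proved that the cotangent bundle of the compactification is nef on sufficiently ramified covers. Generation along the boundary cannot be obtained merely by passing to covers: they ramify along the boundary, and there a pulled-back form has no conormal component.

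The next formula is a short consequence of Mumford's proportionality theorem \cite{Mum77}. Cusp terms of this kind are classical in dimension formulas for automorphic forms; see \cite{Hem} for surfaces.

\begin{prop}\label{prop:chi}
Let $n\ge2$ be even, let $\Gamma\subset\SU(\Lambda)$ be neat of finite index, and let $X$ be the toroidal compactification of $\Gamma\backslash\B$. There are constants $\nu>0$ and $c$ with $(-1)^{n/2}c>0$ such that
\[
\chi_p(X)=\nu+(-1)^p\binom np c\qquad\text{for }0\le p\le n.
\]
\end{prop}

We deduce two applications. The first concerns untwisted Hodge numbers.

\begin{thm}[=Theorem \ref{thm:hodge}]
For every $n\ge4$ with $n\ne5$, there is a projective $n$-fold with ample and globally generated cotangent bundle whose Hodge numbers $h^{0,n},h^{1,n-1},\dots,h^{n,0}$ are not unimodal.
\end{thm}

\begin{cor}[=Corollary \ref{cor:bmy}]
For every positive multiple $n$ of $4$, there is a projective $n$-fold $Y$ with ample and globally generated cotangent bundle such that
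\[
\chi_{\rm top}(Y)<(n+1)\chi(\cO_Y).
\]
\end{cor}

Without a positivity assumption on the cotangent bundle, Hodge numbers are known to be very flexible; see \cite{Sch}.

\subsection{What remains open?}
We do not decide unimodality in dimensions $3$ and $5$. The cusp term is a multiple of the Bernoulli number $B_n$, so it vanishes in odd dimension, and our odd-dimensional examples come from products with a curve. Also, the Albanese maps of our examples are finite and unramified, but we do not prove that they are injective. The question for smooth \emph{embedded} subvarieties of abelian varieties is therefore not settled here.

\subsection{Structure}
In \S2 we construct the one-forms and expand them at the cusps. In \S3 we prove Theorem \ref{thm:gg}, Proposition \ref{prop:chi} and Theorem \ref{thm:main}. The applications are in \S4.

\section{One-forms on Picard modular varieties}

Throughout this section $n\ge2$, and $N\ge4$ is a fixed even integer. We write $\ee(x)=\exp(2\pi ix)$.

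\subsection{Theta functions}
For $g\ge1$ let $\mathfrak H_g$ be the Siegel upper half space and put $\cC_g=\frac1N\Z^g\times\frac1N\Z^g$. For $(a,b)\in\cC_g$, $u\in\C^g$ and $\tau\in\mathfrak H_g$, let
\[
\theta_{a,b}(u,\tau)=\sum_{m\in a+\Z^g}\ee\big(\tfrac12\tr m\,\tau m+\tr m(u+b)\big).
\]
Changing $(a,b)$ by an integral vector multiplies $\theta_{a,b}$ by an $N$-th root of unity. We collect the classical facts that we need.

\begin{lemma}\label{lem:theta}
The following hold.
\begin{enumerate}
\item For every $(u,\tau)$ there is $(a,b)\in\cC_g$ with $\theta_{a,b}(u,\tau)\ne0$.
\item For every $\tau$, the gradients $\nabla_u\theta_{a,b}(0,\tau)$ with $(a,b)\in\cC_g$ span $\C^g$.
\item Let $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_{2g}(\Z)$, and put
\[
\tau^*=(A\tau+B)(C\tau+D)^{-1},\qquad u^*=\tr{(C\tau+D)}^{-1}u.
\]
There is a bijection $(a,b)\mapsto(a^*,b^*)$ of $\cC_g$ such that
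\[
\theta_{a^*,b^*}(u^*,\tau^*)=\zeta\det(C\tau+D)^{1/2}\,\ee\big(\tfrac12\tr u(C\tau+D)^{-1}Cu\big)\,\theta_{a,b}(u,\tau),
\]
where $\zeta$ is a $2N^2$-th root of unity independent of $(u,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $u\mapsto\theta_{a,b}(Nu,\tau)$ span the sections of the $N^2$-th power of the theta line bundle on $\C^g/(\Z^g+\tau\Z^g)$. This power is very ample by the theorem of Lefschetz; see \cite[Ch.~II, \S1]{Mum83}. Freeness gives (1), and separation of tangent vectors at the origin gives (2).

Item (3) is the theta transformation formula; see \cite[\S8.6]{BL} and \cite[Ch.~V]{Igu}. There $(a^*,b^*)$ is the image of $(a,b)$ under an invertible integral matrix, followed by a half-integral translation. The constant is an eighth root of unity times $\exp(\pi ik)$, where $k$ is a polynomial of degree at most two in $(a,b)$ with integer coefficients. Since $N$ is even, the assertion follows.
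\end{proof}

\subsection{The ball and its abelian varieties}
From now on $g=n+1$. Put $H=\Lambda\otimes_\Z\R=\C^{n+1}$ and $E=-\im h$. The alternating form $E$ is unimodular on $\Lambda$. For $z\in\B$, let $J_z$ be multiplication by $i$ on $z^\perp$ and by $-i$ on $z$. It preserves $E$. For $x=x_++x_-$ with $x_+\in z^\perp$ and $x_-\in z$, we have
\[
E(x,J_zx)=h(x_+,x_+)-h(x_-,x_-),
\]
which is positive definite. So $H/\Lambda$, with the complex structure $J_z$ and the form $E$, is a principally polarized abelian variety $A_z$ of dimension $g$.

Its cotangent space at the origin is
\[
F_z=\{\varphi\in\operatorname{Hom}_\R(H,\C)\mid\varphi\circ J_z=i\varphi\}.
\]
It contains the complex linear forms on $H$ vanishing on $z$, and the antilinear forms $h(y,\cdot)$ with $y\in z$. Counting dimensions, we get $F_z=(H/z)^*\oplus z$. Hence, if $\cL$ denotes the tautological line bundle on $\B$, the $F_z$ form a holomorphic subbundle
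\[
F=(H/\cL)^*\oplus\cL
\]
of the trivial bundle with fibre $\operatorname{Hom}_\R(H,\C)$. The projection to the first summand takes the complex linear part:
\begin{equation}\label{eq:pr}
\pr(\varphi)(x)=\tfrac12\big(\varphi(x)-i\varphi(ix)\big).
\end{equation}
We fix a complex volume form on $H$. Since $T_z\B=\operatorname{Hom}(z,H/z)$, we have $\SU(H)$-equivariant isomorphisms
\begin{equation}\label{eq:iso}
\det F\simeq\cL^{2},\qquad\Omega^1_\B\simeq(H/\cL)^*\otimes\cL.
\end{equation}

\subsection{Theta gradients}
Choose a $\Z$-basis $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ of $\Lambda$ which is symplectic for $E$, with $E(\alpha_j,\beta_k)=\delta_{jk}$. Let $\xi_1,\dots,\xi_g$ be the holomorphic frame of $F$ defined by $\xi_j(\alpha_k)=\delta_{jk}$. Then $\tau_{jk}=\xi_j(\beta_k)$ is the period matrix, a holomorphic map $\tau\colon\B\to\mathfrak H_g$.

As $\B$ is simply connected, there is a nowhere vanishing holomorphic section $\rho$ of $\cL$, unique up to sign, with $\rho^2=\xi_1\wedge\dots\wedge\xi_g$. Using \eqref{eq:iso}, we define holomorphic one-forms on $\B$ by
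\[
\eta_j=\pr(\xi_j)\otimes\rho,\qquad
\omega_{a,b}=\sum_{j=1}^g\frac{\partial\theta_{a,b}}{\partial u_j}(0,\tau)\,\eta_j .
\]
Let $\Theta$ be the finite set of all $\zeta\omega_{a,b}$ with $(a,b)\in\cC_g$ and $\zeta^{2N^2}=1$.

\begin{lemma}\label{lem:forms}
The set $\Theta$ does not depend on the symplectic basis and is stable under $\SU(\Lambda)$. It spans the cotangent space of $\B$ at every point.
\end{lemma}

\begin{proof}
The $\xi_j$ are the linear coordinates $u_j$ on the universal cover of $A_z$ in which the lattice is $\Z^g+\tau\Z^g$. Thus $\omega_{a,b}$ is the image under $\pr\otimes\,\mathrm{id}$ of the section
\[
(d_u\theta_{a,b})|_{u=0}\otimes\rho\quad\text{of}\quad F\otimes\cL.
\]
A second symplectic basis gives $(u^*,\tau^*)$ related to $(u,\tau)$ as in Lemma \ref{lem:theta}(3), and then $\rho^*=\pm\det(C\tau+D)^{-1/2}\rho$. The exponential factor in the transformation formula equals $1$ to first order at $u=0$, and the two determinant factors cancel. So the form attached to $(a^*,b^*)$ and the second basis is $\pm\zeta\omega_{a,b}$. This proves the independence.

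If $\gamma\in\SU(\Lambda)$, the equivariance of \eqref{eq:iso} shows that $\gamma^*\omega_{a,b}$ is, up to sign, the form attached to $(a,b)$ and the basis $\gamma^{-1}\alpha_j,\gamma^{-1}\beta_j$. Hence $\Theta$ is stable. Finally, the $\eta_j$ span the cotangent space because $\pr$ is surjective, so the last assertion follows from Lemma \ref{lem:theta}(2).
\end{proof}

\begin{de}
Let $\Gamma_N$ be the group of all $\gamma\in\SU(\Lambda)$ such that $\gamma\equiv1\bmod N$ and $\gamma^*\omega=\omega$ for every $\omega\in\Theta$.
\end{de}

By Lemma \ref{lem:forms} this is a normal subgroup of finite index. It is neat, because it lies in the principal congruence subgroup of level $N\ge3$ of $\GL_{2g}(\Z)$.

\subsection{Coordinates at a cusp}\label{ss:cusp}
Every cusp is represented by a primitive isotropic vector $v\in\Lambda$. Choose an isotropic $v'\in H$ with $h(v',v)=1$. The orthogonal complement of $v$ and $v'$ is positive definite, and we identify it with $\C^{n-1}$. Each point of $\B$ is spanned by a unique vector
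\[
y(t,w)=v'+w+itv,\qquad w\in\C^{n-1},\quad 2\im t>|w|^2.
\]
For $s\in\R$, the element $T_s\in\SU(H)$ given by
\[
T_s(x)=x+is\,h(x,v)\,v
\]
sends $y(t,w)$ to $y(t+s,w)$. These elements form the centre of the unipotent radical of the stabilizer of the cusp.

We recall the structure of the toroidal compactification $X$ of $\Gamma\backslash\B$, for a neat subgroup $\Gamma\subset\SU(\Lambda)$ of finite index; see \cite{AMRT} and \cite{Mok}. It is a projective manifold. Its boundary $D$ is a non-empty disjoint union of abelian varieties of dimension $n-1$, one for each $\Gamma$-orbit of cusps, and $\cO_D(-D)$ is ample. Write $\{s\mid T_s\in\Gamma\}=s_0\Z$ with $s_0>0$. Then $\ee(t/s_0)$ and $w$ are local coordinates on $X$ at each point of the corresponding component of $D$, and the first of them is an equation of $D$.

\subsection{Expansion at a cusp}
The sublattice $\Z v+\Z iv$ is primitive and isotropic for $E$. By Lemma \ref{lem:forms} we may therefore describe $\Theta$ using a symplectic basis with
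\[
\alpha_1=v,\qquad\alpha_2=iv.
\]
We split vectors in $\R^g=\R^2\times\R^{n-1}$ as $m=(m',m'')$, and split matrices into blocks accordingly.

\begin{lemma}\label{lem:frame}
For this basis we have the following.
\begin{enumerate}
\item There is a holomorphic matrix $\sigma(w)$ on $\C^{n-1}$, with $\sigma_{22}(w)\in\mathfrak H_{n-1}$, such that
\[
\tau(t,w)=\begin{pmatrix}tI_2&0\\0&0\end{pmatrix}+\sigma(w).
\]
\item The coefficients of each $\eta_j$ in the frame $dt,dw_1,\dots,dw_{n-1}$ depend only on $w$. There is a nowhere vanishing holomorphic function $r(w)$ with
\[
\eta_1(\partial_t)=r,\qquad\eta_2(\partial_t)=-ir,\qquad\eta_j(\partial_t)=0\quad(j\ge3).
\]
\item At every point, $\eta_3,\dots,\eta_g$ is a basis of the span of $dw_1,\dots,dw_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E(\alpha_1,x)=\im h(x,v)$ and $E(\alpha_2,x)=-\re h(x,v)$. Therefore
\[
T_s(x)=x-s\big(E(\alpha_1,x)\alpha_1+E(\alpha_2,x)\alpha_2\big).
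\]
So $T_s\beta_k=\beta_k-s\alpha_k$ for $k=1,2$, and $T_s$ fixes all the other basis vectors. In particular $\xi_j(T_sz)=\xi_j(z)\circ T_{-s}$. Evaluating on $\beta_k$, we find that $\tau(t+s,w)-\tau(t,w)$ has upper left block $sI_2$ and all other entries zero. A holomorphic function on $\B$ invariant under all real translations of $t$ is independent of $t$. This gives (1); note that $\sigma_{22}$ is a diagonal block of $\tau$.

Since the $\xi_j$ are invariant under $T_s$, so is $\rho$ up to a sign, and the sign is $+1$ by continuity in $s$. Hence the $\eta_j$ are invariant, and $\rho=f(w)\,y(t,w)$ with $f$ nowhere zero. The vector $\partial_t$ is the homomorphism sending $y(t,w)$ to the class of $iv$. By \eqref{eq:pr},
\[
\eta_j(\partial_t)=f\cdot\pr(\xi_j)(iv)=\frac{if}2(\delta_{j1}-i\delta_{j2}).
\]
This proves (2), with $r=if/2$.

The kernel of $\pr$ is spanned by $h(y,\cdot)=\sum_jh(y,\alpha_j)\xi_j$, where $y=y(t,w)$. Here the coefficient of $\xi_1$ is $h(y,v)=1$. Thus $\eta_2,\dots,\eta_g$ are linearly independent. By (2), the $n-1$ forms $\eta_3,\dots,\eta_g$ have no $dt$ term, and (3) follows.
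\end{proof}

\begin{prop}\label{prop:cusp}
Put $q=\ee(t/2N^2)$. Then
\begin{enumerate}
\item every form in $\Theta$ is invariant under $T_{2N^2}$ and extends holomorphically across $q=0$ in the coordinates $(q,w)$;
\item the extended forms span the cotangent space at every point $(0,w)$;
\item $T_s\in\Gamma_N$ if and only if $s\in2N^2\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:frame}(1), for $m\in\frac1N\Z^g$ we have
\[
\ee(\tfrac12\tr m\,\tau m)=q^{|Nm'|^2}\,\ee(\tfrac12\tr m\,\sigma m),
\]
and $|Nm'|^2$ is a non-negative integer. Differentiating the theta series and grouping its terms by $m'$, we obtain
\begin{equation}\label{eq:FJ}
\omega_{a,b}=\sum_{m'\in a'+\Z^2}q^{|Nm'|^2}\psi_{m'},
\end{equation}
where
\[
\psi_{m'}=2\pi i\sum_{m''\in a''+\Z^{n-1}}\ee\big(\tfrac12\tr m\,\sigma m+\tr m\,b\big)\sum_{j=1}^gm_j\eta_j .
\]
The coefficients of $\psi_{m'}$ in the frame $dt,dw$ are holomorphic functions of $w$ alone. By Lemma \ref{lem:frame}(2),
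\begin{equation}\label{eq:dt}
\psi_{m'}(\partial_t)=2\pi i\,(m_1-im_2)\,r\;\ee\big(\tfrac12\tr{m'}\sigma_{11}m'+\tr{m'}b'\big)\,\theta_{a'',b''}(\sigma_{21}m',\sigma_{22}).
\end{equation}

The series \eqref{eq:FJ} converges absolutely and locally uniformly on $\B$. So the coefficients of $\omega_{a,b}$ in the frame $dt,dw$ are convergent power series in $q$. By \eqref{eq:dt}, the coefficient of $dt$ has no constant term. Since $dt=\frac{N^2}{\pi i}\frac{dq}q$, we get (1). Moreover, the terms of \eqref{eq:FJ} with $|Nm'|^2\ge2$ vanish as covectors at $q=0$.

To prove (2), fix $w$. First take $a'=0$. Only $m'=0$ contributes at $q=0$, and
\[
\omega_{a,b}(0,w)=\sum_{j=3}^g\frac{\partial\theta_{a'',b''}}{\partial u_j}\big(0,\sigma_{22}(w)\big)\,\eta_j ,
\]
where $u_3,\dots,u_g$ are the variables of $\theta_{a'',b''}$. By Lemma \ref{lem:theta}(2) in genus $n-1$ and Lemma \ref{lem:frame}(3), these covectors span the same space as $dw_1,\dots,dw_{n-1}$ when $(a'',b'')$ varies.

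Next take $a'=(1/N,0)$. Because $N\ge4$, the only $m'\in a'+\Z^2$ with $|Nm'|^2\le1$ is $a'$ itself. The $dw$ terms of $q\psi_{a'}$ vanish at $q=0$. By \eqref{eq:dt}, the covector $\omega_{a,b}(0,w)$ is thus a non-zero multiple of
\[
\theta_{a'',b''}\big(\sigma_{21}(w)a',\sigma_{22}(w)\big)\,dq .
\]
By Lemma \ref{lem:theta}(1), this is non-zero for some $(a'',b'')$. This proves (2).

The element $T_{2N^2}$ belongs to $\SU(\Lambda)$, is congruent to $1$ modulo $N$, and fixes every form in $\Theta$ by (1). So it lies in $\Gamma_N$. Conversely, we have just found a form in $\Theta$ whose expansion \eqref{eq:FJ} has a non-zero term of exponent $1$. If $T_s$ fixes this form, then $\ee(s/2N^2)=1$. This proves (3).
\end{proof}

\section{Proofs of main theorems}

\noindent
{\bf Proof of Theorem \ref{thm:gg}.}
Let $X$ be the toroidal compactification of $\Gamma_N\backslash\B$, with boundary $D$. The forms in $\Theta$ descend to $X\setminus D$, and they generate its cotangent bundle by Lemma \ref{lem:forms}. At each cusp, Proposition \ref{prop:cusp}(3) says that the number $s_0$ of \S\ref{ss:cusp} equals $2N^2$. Hence $(q,w)$ are local coordinates on $X$ along the corresponding component of $D$. By Proposition \ref{prop:cusp}(1) and (2), the forms extend holomorphically to $X$ and generate $\Omega_X^1$ along $D$ as well.
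\qed

\medskip
\noindent
{\bf Proof of Proposition \ref{prop:chi}.}
The components of $D$ are abelian varieties of positive dimension, so $\chi(D,\Omega_D^{p-1})=0$. The residue sequence gives
\[
\chi(X,\Omega_X^p)=\chi\big(X,\Omega_X^p(\log D)\big).
\]
From the sequence $0\to T_X(-\log D)\to T_X\to\cO_D(D)\to0$ we get
\[
\td(T_X)=\td\big(T_X(-\log D)\big)\cdot\frac{D}{1-e^{-D}}.
\]
The restriction $\Omega_X^1(\log D)|_D$ is an extension of $\cO_D$ by the trivial bundle $\Omega_D^1$. Hence the product of $D$ with any Chern class of $\Omega^1_X(\log D)$ of positive degree is zero. By Hirzebruch--Riemann--Roch,
\[
\chi(X,\Omega_X^p)=\int_X\ch\big(\Omega_X^p(\log D)\big)\td\big(T_X(-\log D)\big)+\binom np\frac{B_n}{n!}D^n,
\]
where $B_n$ is the $n$-th Bernoulli number.

Mumford's proportionality theorem \cite[Thm.~3.2 and Prop.~3.4]{Mum77} states that there is $\nu>0$ such that every Chern number of $\Omega_X^1(\log D)$ is $(-1)^n\nu$ times the corresponding Chern number of $\Omega^1_{\PP^n}$. As $n$ is even, the integral equals $\nu\,\chi(\PP^n,\Omega^p_{\PP^n})=(-1)^p\nu$. The formula follows, with
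\[
c=\frac{B_n}{n!}D^n.
\]
Since $\cO_D(-D)$ is ample and $n-1$ is odd, we have $D^n<0$. The sign of $B_n$ is $(-1)^{n/2+1}$, so $c$ has sign $(-1)^{n/2}$.
\qed

\medskip
The manifold $X$ contains abelian varieties, so its cotangent bundle is not ample. We repair this by combining Debarre's subvarieties with ample cotangent bundle \cite{Deb} with the covering trick of Pardini \cite{Par}.

\begin{lemma}\label{lem:approx}
Let $X$ be a projective manifold of dimension $n\ge1$ with globally generated cotangent bundle. There are projective $n$-folds $Y_k$ with ample and globally generated cotangent bundle, and positive integers $d_k$, such that
\[
\lim_{k\to\infty}\frac1{d_k}\int_{Y_k}\Phi(T_{Y_k})=\int_X\Phi(T_X)
\]
for every polynomial $\Phi$ of weighted degree $n$ in the Chern classes.
\end{lemma}

\begin{proof}
Let $a\colon X\to A$ be the Albanese map and put $d=\dim A$. By assumption $a$ is unramified, hence finite. Debarre \cite{Deb} proved that in any abelian variety of dimension $2d$, one can choose $d$ sufficiently ample general hypersurfaces whose intersection is smooth of dimension $d$ with ample cotangent bundle. Fix such an intersection $Z=H_1\cap\dots\cap H_d$ in $A\times A$, and put $\cN=\bigoplus_j\cO(H_j)$.

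Let $\pi_k\colon X_k\to X$ be the base change of multiplication by $k$ on $A$. It is a connected \'etale cover of degree $k^{2d}$, and it comes with a finite unramified map $a_k\colon X_k\to A$ satisfying $k\cdot a_k=a\circ\pi_k$. In particular,
\begin{equation}\label{eq:scale}
a_k^*\delta=k^{-2j}\,\pi_k^*a^*\delta\qquad\text{for }\delta\in H^{2j}(A,\Q).
\end{equation}
Put $\phi_k=a_k\times\mathrm{id}\colon X_k\times A\to A\times A$, and let $Y_k$ be the preimage under $\phi_k$ of a general translate $Z'$ of $Z$. By Kleiman's transversality theorem \cite{Kle}, $Y_k$ is smooth of dimension $n$. It is non-empty and connected, being an intersection of $d$ ample divisors in a manifold of dimension $n+d$. The map $Y_k\to Z'$ is finite and unramified. So $\Omega^1_{Y_k}$ is a quotient of the pullback of $\Omega^1_{Z'}$, and is ample and globally generated.

The Chern classes of $Y_k$ are the restrictions of those of the virtual bundle $\pi_k^*T_X-\phi_k^*\cN$, and $[Y_k]=\phi_k^*c_d(\cN)$. We expand $\Phi$ and integrate along the second factor of $X_k\times A$. This gives a finite sum
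\[
\int_{Y_k}\Phi(T_{Y_k})=e\int_{X_k}\pi_k^*\Phi(T_X)+\sum_l\int_{X_k}\pi_k^*\gamma_l\cdot a_k^*\delta_l .
\]
Here $e=H_1\cdots H_d\cdot(\{0\}\times A)>0$. The classes $\gamma_l$ on $X$ and $\delta_l$ on $A$ are independent of $k$, and each $\delta_l$ has positive even degree. By \eqref{eq:scale}, the right side equals
\[
k^{2d}\Big(e\int_X\Phi(T_X)+O(k^{-2})\Big).
\]
It remains to set $d_k=ek^{2d}$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:main}.}
Each $\chi_p$ is a rational combination of Chern numbers, and the assertions are strict homogeneous linear inequalities among the $\chi_p$. By Lemma \ref{lem:approx}, it is enough to satisfy them on a projective manifold with globally generated cotangent bundle.

\smallskip
\noindent
{\bf Step 1.} Suppose that $n\ge4$ is even, and let $X$ be given by Theorem \ref{thm:gg}. By Proposition \ref{prop:chi},
\[
\chi_p(X)-\chi_{p+1}(X)=(-1)^p\binom{n+1}{p+1}c .
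\]
These differences have the required signs. They alternate and there are at least four of them, so the sequence is not unimodal.

\smallskip
\noindent
{\bf Step 2.} Suppose that $n\ge7$ is odd. Let $X$ be given by Theorem \ref{thm:gg} in dimension $m=n-1$, and let $C$ be a curve of genus $2$. The product $X\times C$ has globally generated cotangent bundle. Put $x_p=\chi_p(X\times C)$. Since $\chi_0(C)=\chi_1(C)=1$, the K\"unneth formula gives, for $1\le p\le m$,
\[
x_p=\chi_p(X)+\chi_{p-1}(X)=2\nu+(-1)^p\left(\binom mp-\binom m{p-1}\right)c .
\]
As $m\ge6$, the difference of binomial coefficients is positive for $p=1,2,3$. If $c<0$, we get $x_1>x_2<x_3$. If $c>0$, we get $x_2>x_3<x_{n-2}$, because $x_{n-2}=x_2$. In both cases the sequence is not unimodal.
\qed

\section{Applications}

\subsection{The middle row of the Hodge diamond}
Summing over torsion twists turns twisted Hodge numbers into ordinary ones.

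\begin{thm}\label{thm:hodge}
For every $n\ge4$ with $n\ne5$, there is a projective $n$-fold with ample and globally generated cotangent bundle whose Hodge numbers $h^{0,n},h^{1,n-1},\dots,h^{n,0}$ are not unimodal.
\end{thm}

\begin{proof}
Let $Y$ be as in Theorem \ref{thm:main} and put $d=\dim\Pic^0(Y)$. A general holomorphic one-form on $Y$ has finitely many zeros, since $\Omega_Y^1$ is globally generated. Under this condition, \cite[Thm.~3.1]{GL} gives $H^j(Y,\Omega_Y^p\otimes P)=0$ for $p+j<n$ and general $P\in\Pic^0(Y)$. Serre duality gives the same vanishing for $p+j>n$. So the bounded function
\[
P\longmapsto h^{n-p}(Y,\Omega_Y^p\otimes P)
\]
equals $\chi_p(Y)$ outside a proper closed subvariety of $\Pic^0(Y)$. The proportion of $k$-torsion points lying in this subvariety tends to zero as $k\to\infty$, because they equidistribute and the subvariety is a closed set of measure zero.

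Let $Y^{(k)}\to Y$ be the \'etale cover induced by multiplication by $k$ on the Albanese variety. Its cotangent bundle is ample and globally generated, and
\[
\frac{h^{p,n-p}(Y^{(k)})}{k^{2d}}=\frac1{k^{2d}}\sum_{P^k\simeq\cO_Y}h^{n-p}(Y,\Omega_Y^p\otimes P)\longrightarrow\chi_p(Y).
\]
Hence $Y^{(k)}$ has the required property for $k\gg0$.
\end{proof}

\subsection{Euler number and holomorphic Euler characteristic}
By Noether's formula, the Bogomolov--Miyaoka--Yau inequality for surfaces reads $\chi_{\rm top}\ge3\chi(\cO)$. A compact ball quotient of even dimension $n$ satisfies $\chi_{\rm top}=(n+1)\chi(\cO)$. The next statement shows that ball quotients need not be extremal for this ratio in higher dimension.

\begin{cor}\label{cor:bmy}
For every positive multiple $n$ of $4$, there is a projective $n$-fold $Y$ with ample and globally generated cotangent bundle such that
\[
\chi_{\rm top}(Y)<(n+1)\chi(\cO_Y).
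\]
\end{cor}

\begin{proof}
Let $X$ be given by Theorem \ref{thm:gg}. By Proposition \ref{prop:chi} we have $c>0$, and
\[
\chi_{\rm top}(X)=\sum_{p=0}^n\chi_p(X)=(n+1)\nu<(n+1)(\nu+c)=(n+1)\chi(\cO_X).
\]
The strict inequality persists for the manifolds $Y_k$ of Lemma \ref{lem:approx} when $k\gg0$.
\end{proof}

\begin{thebibliography}{AMRT}

\bibitem[AMRT]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem[BL]{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[Cad]{Cad} B.~Cadorel, \emph{Symmetric differentials on complex hyperbolic manifolds with cusps}, J. Differential Geom. \textbf{118} (2021).

\bibitem[Deb]{Deb} O.~Debarre, \emph{Varieties with ample cotangent bundle}, Compos. Math. \textbf{141} (2005), 1445--1459.

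\bibitem[Eys]{Eys} P.~Eyssidieux, \emph{Orbifold K\"ahler groups related to arithmetic complex hyperbolic lattices}, preprint, 2018.

\bibitem[GL]{GL} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[Hem]{Hem} J.~C.~Hemperly, \emph{The parabolic contribution to the number of linearly independent automorphic forms on a certain bounded domain}, Amer. J. Math. \textbf{94} (1972), 1078--1100.

\bibitem[Igu]{Igu} J.~Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem[Kaz]{Kaz} D.~Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. \textbf{32} (1977), 235--248.

\bibitem[Kle]{Kle} S.~Kleiman, \emph{The transversality of a general translate}, Compos. Math. \textbf{28} (1974), 287--297.

\bibitem[KM]{KM} T.~Kr\"amer and M.~Maculan, \emph{Arithmetic finiteness of very irregular varieties}, arXiv:2310.08485.

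\bibitem[LS]{LS} B.~Lawrence and W.~Sawin, \emph{The Shafarevich conjecture for hypersurfaces in abelian varieties}, arXiv:2004.09046.

\bibitem[Lu]{Lu} F.~Lu, \emph{Special cases of the Shafarevich conjecture for complete intersections in abelian varieties}, arXiv:2506.14935.

\bibitem[Mok]{Mok} N.~Mok, \emph{Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume}, in Perspectives in analysis, geometry, and topology, Progr. Math. \textbf{296}, Birkh\"auser, 2012, 331--354.

\bibitem[Mum77]{Mum77} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.

\bibitem[Mum83]{Mum83} D.~Mumford, \emph{Tata lectures on theta I}, Progr. Math. \textbf{28}, Birkh\"auser, 1983.

\bibitem[Par]{Par} R.~Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. \textbf{159} (2005), 669--672.

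\bibitem[Sch]{Sch} S.~Schreieder, \emph{On the construction problem for Hodge numbers}, Geom. Topol. \textbf{19} (2015), 295--342.

\bibitem[Shi]{Shi} G.~Shimura, \emph{Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan \textbf{31} (1979), 561--592.

\end{thebibliography}
\end{document}
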